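# DENSITIES OF BOX PRODUCTS AND SCALES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitik and Shelah showed that, with GCH below $\aleph_\omega$ and $2^{\aleph_\omega}=\aleph_{\omega+2}$, the countable box topology on ${}^{\aleph_\omega}2$ can have density $\aleph_{\omega+1}$ and can have density $\aleph_{\omega+2}$. We give a short proof from the same large cardinals. The smaller value comes from a theorem of ZFC: it follows from GCH below $\aleph_\omega$ and a scale of length $\aleph_{\omega+1}$ in $\prod_k\aleph_{2k+1}$.

&nbsp;

A problem of Comfort (see [Sh430, 5.2]) asks for the density of box topologies on ${}^\kappa2$ when $\kappa$ is a singular strong limit cardinal. Write $d_{<\theta}(\kappa)$ for the least size of a family $F\subseteq{}^\kappa2$ such that every partial function from $\kappa$ to $2$ of size $<\theta$ has an extension in $F$. For a strong limit $\kappa$ of cofinality $\omega$ one has $\kappa^+\le d_{<\aleph_1}(\kappa)\le2^\kappa$. See [CEG] and [CG] for background, and [Sh430, §5] for further lower bounds.

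Gitik and Shelah [Git-Sh] proved that both ends are possible when $\kappa=\aleph_\omega$, GCH holds below $\kappa$, and $2^\kappa=\kappa^{++}$. They work in the extender based Prikry extension of [Git-Mag]. They build a dense set in each finite iterate of the ultrapower, which requires telling the measures of the extender apart, and carry these sets to the extension by an analysis of names. For the passage to $\aleph_\omega$ they refer to the methods of [Git-Mag].

We prove their theorem (Theorems 2.1 and 4.1 below) with the same kind of forcing, but without iterated ultrapowers or comparison of measures. Both are replaced by a pigeonhole argument in ZFC, Lemma 1.2.

Section 1 contains the ZFC result. Section 2 deduces the value $\aleph_{\omega+1}$, and Section 4 obtains $\aleph_{\omega+2}$ by counting. Section 3, which is not needed for either, gives the version in which no cardinal is collapsed. Section 5 verifies the properties of the Gitik–Magidor forcing that we use. It is known material, of the kind quoted without proof in [Git-Sh], and is included to make the paper self-contained. We do not treat the further results of [Git-Sh] on wider gaps, uncountable cofinality, or generators of ultrafilters.

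Several ideas are borrowed. Separating points by the traces of sets on a small piece is the classical device of [EK]. Stabilizing a threshold along an uncountable chain and catching the chain with a ladder is a method of Shelah's pcf theory; compare [Sh430, §1]. The scales of Lemma 2.3 are known; see [Mer1] and [GHS]. The covering of $j(\kappa)$ in Section 3, and the counting idea and final collapse in Section 4, come from [Git-Sh].

"Almost all" means all but finitely many. A *scale* in a product of regular cardinals is a sequence that is increasing and cofinal modulo finite sets.

## 1. Small Density From a Scale

This section is in ZFC.

**Theorem 1.1.** *Suppose that $2^{\aleph_k}=\aleph_{k+1}$ for all $k<\omega$. Let $B\subseteq\omega$ contain at least one of any two consecutive integers, and suppose that $\prod_{k\in B}\aleph_k$ has a scale of length $\aleph_{\omega+1}$. Then $d_{<\theta}(\aleph_\omega)=\aleph_{\omega+1}$ whenever $\aleph_1\le\theta\le\aleph_\omega$.*

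The scale will let us move a small set injectively one cardinal down. The next lemma shows that $\kappa^+$ sequences of such moves suffice to bring every small set into a bounded one.

**Lemma 1.2.** *Let $\langle\mu_k\mid k<\omega\rangle$ be an increasing sequence of infinite cardinals whose supremum $\kappa$ is a strong limit. Let $\pi_{\alpha,k}:\mu_{k+1}\to\mu_k$, for $\alpha<\kappa^+$ and $k<\omega$, satisfy:*

$(*)$ *for each $X\in[\kappa]^{<\kappa}$ and every large enough $\alpha<\kappa^+$, the map $\pi_{\alpha,k}$ is one-to-one on $X\cap\mu_{k+1}$ for almost all $k$.*

*Then $d_{<\theta}(\kappa)=\kappa^+$ whenever $\aleph_1\le\theta\le\kappa$.*

**Proof.** For each $\delta<\kappa^+$ of cofinality $\omega_1$ fix a club $C_\delta\subseteq\delta$ of order type $\omega_1$. The set $\Sigma=\bigcup_\delta{}^\omega C_\delta$ has size $\kappa^+$, since $2^{\aleph_0}<\kappa$. For $\vec\beta\in\Sigma$ and $r<\omega$ define $H_{\vec\beta,r}:\kappa\to\omega\times\mu_r$ by

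$$H_{\vec\beta,r}(\xi)=\bigl(l,\ \pi_{\beta_{l-1},\,r}\circ\cdots\circ\pi_{\beta_1,\,r+l-2}\circ\pi_{\beta_0,\,r+l-1}(\xi)\bigr),$$

where $l$ is least with $\xi<\mu_{r+l}$. For $l=0$ the composition is the identity.

**Claim.** *For every $X\in[\kappa]^{<\kappa}$, some $H_{\vec\beta,r}$ is one-to-one on $X$.*

**Proof of the Claim.** Define an increasing continuous sequence $\langle\alpha_i\mid i<\omega_1\rangle$ in $\kappa^+$, starting with $\alpha_0=0$. Given $\alpha_i$, let $X_i$ be the closure of $X$ under the maps $\pi_{\alpha_\iota,k}$ with $\iota\le i$ and $k<\omega$. Then $|X_i|<\kappa$. Choose $\alpha_{i+1}>\alpha_i$ so that every $\alpha\ge\alpha_{i+1}$ is large enough for $X_i$ in $(*)$.

Let $\delta=\sup_i\alpha_i$. The set $E=\{i\mid\alpha_i\in C_\delta\}$ is unbounded in $\omega_1$. For $i\in E$ let $i'$ be the next element of $E$, and choose $r_i$ so that $\pi_{\alpha_{i'},k}$ is one-to-one on $X_i\cap\mu_{k+1}$ for all $k\ge r_i$. Pick $i_0<i_1<\cdots$ in $E$ with the same value $r_{i_n}=r$, and put $\beta_n=\alpha_{i_n'}$. Then $\vec\beta\in\Sigma$.

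Since $i_n'\le i_{n+1}$, for all $n<\omega$ and $k\ge r$ the map $\pi_{\beta_n,k}$ sends $X_{i_n}\cap\mu_{k+1}$ injectively into $X_{i_{n+1}}\cap\mu_k$. So the composition of length $l$ above is one-to-one on $X\cap\mu_{r+l}$. As $H_{\vec\beta,r}$ also records $l$, it is one-to-one on $X$. $\square$ of the claim.

By the claim, every partial function from $\kappa$ to $2$ of size $<\kappa$ extends to some $g\circ H_{\vec\beta,r}$ with $g:\omega\times\mu_r\to2$. There are at most $\kappa^+$ such functions, since $2^{\mu_r}<\kappa$. Thus $d_{<\kappa}(\kappa)\le\kappa^+$.

The lower bound is the usual one. Let $F=\bigcup_kF_k\subseteq{}^\kappa2$ with $|F_k|<\kappa$. As $2^{|F_k|}<\kappa$, we can choose pairwise distinct ordinals $\xi_k,\eta_k$ $(k<\omega)$ with $f(\xi_k)=f(\eta_k)$ for all $f\in F_k$. The function $\xi_k\mapsto0$, $\eta_k\mapsto1$ has no extension in $F$. $\square$

**Proof of Theorem 1.1.** Let $\langle g_\alpha\mid\alpha<\aleph_{\omega+1}\rangle$ be the scale. For each $k$ fix distinct sets $y^k_\xi\subseteq\aleph_k$ $(\xi<\aleph_{k+1})$. Using GCH, also enumerate the bounded subsets of $\aleph_k$ in type $\aleph_k$. Define $\pi_{\alpha,k}:\aleph_{k+1}\to\aleph_k$ as follows.

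- If $k+1\in B$, take any map that is one-to-one on the ordinal $g_\alpha(k+1)$.
- Otherwise $k\in B$. Let $\pi_{\alpha,k}(\xi)$ be the index of $y^k_\xi\cap g_\alpha(k)$.

Let $X\in[\aleph_\omega]^{<\aleph_\omega}$. For almost all $k$ there is $g(k)<\aleph_k$ such that $X\cap\aleph_k\subseteq g(k)$ and the sets $y^k_\xi\cap g(k)$, for $\xi\in X\cap\aleph_{k+1}$, are distinct. Every $\alpha$ for which $g_\alpha$ eventually dominates $g$ on $B$ is as required in $(*)$. Apply Lemma 1.2. $\square$

## 2. The Model With Density $\aleph_{\omega+1}$

**Theorem 2.1.** *Assume GCH and let $\kappa$ be $(\kappa+2)$-strong. Then in some generic extension:*

1. *$\kappa=\aleph_\omega$ and $2^{\aleph_\omega}=\aleph_{\omega+2}$;*
2. *GCH holds at every other infinite cardinal;*
3. *$d_{<\theta}(\aleph_\omega)=\aleph_{\omega+1}$ whenever $\aleph_1\le\theta\le\aleph_\omega$.*

We fix a setting for the rest of the paper. Assume GCH, let $2\le m<\omega$, and let $\kappa$ be $(\kappa+m)$-strong. This is the assumption written $o(\kappa)=\kappa^{+m}+1$ in [Git-Sh]. Put $\lambda=\kappa^{+m}$. The ultrapower by a witnessing $(\kappa,\lambda)$-extender gives $j:V\to M$ with critical point $\kappa$ such that ${}^\kappa M\subseteq M$, $(\kappa^{+m})^M=\lambda$, and

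$$M=\{j(h)(\alpha)\mid h:\kappa\to V,\ \kappa\le\alpha<\lambda\}.$$

The symbol $V_\rho$ always denotes a rank of the ground model. The following properties of the Gitik–Magidor extension are proved in Section 5.

**Theorem 2.2.** *There is a generic extension $V[G]$ containing an increasing sequence $\langle\kappa_n\mid n<\omega\rangle$ cofinal in $\kappa$, with $\kappa_0=\omega$ and the other terms inaccessible in $V$, and a sequence of functions $t_\alpha:\omega\to\kappa$ $(\kappa\le\alpha<\lambda)$, such that the following hold.*

*(a) The forcing is $\kappa^{++}$-c.c. and preserves all cardinals $\ge\kappa$. In $V[G]$, $2^\theta=\max(\lambda,\theta^+)$ for all $\theta\ge\kappa$.*

*(b) Every subset of $\kappa_n^{+m}$ lies in $V[G_n]$, where $G_n\in V[G]$ is $V$-generic for*
$$L_n=\prod_{i<n}\mathrm{Col}(\kappa_i^{+m+1},<\kappa_{i+1}).$$
*Hence $\kappa_n=\aleph_{n(m+2)}$, $\kappa=\aleph_\omega$, and GCH holds below $\kappa$.*

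*(c) For $a=j(h)(\alpha)$ put $a^*(n)=h(t_\alpha(n))$. If $M\models\varphi(a_1,\dots,a_r)$, then $V\models\varphi(a_1^*(n),\dots,a_r^*(n))$ for almost all $n$. In particular, $a^*$ is independent of the representation of $a$, modulo finite sets. Also $\kappa^*(n)=\kappa_n$ for almost all $n$.*

*(d) If $x\in V[G]$ and $x(n)\in V_{\kappa_{n+1}}$ for all $n$, then there is $a\in M$ with $|a|^M\le\kappa$ such that $x(n)\in a^*(n)$ for almost all $n$.*

*There is also a version without collapses. In it (a), (c) and (d) hold, each $L_n$ is trivial, and no bounded subset of $\kappa$ is added.*

**Lemma 2.3.** *In $V[G]$, both $\prod_n\kappa_n^+$ and $\prod_n\kappa_n^{+m+1}$ have scales of length $(\kappa^+)^V$.*

**Proof.** Let $\eta$ be $\kappa^+$ or $(\lambda^+)^M$. In both cases $\eta$ has cofinality $\kappa^+$ in $V$. To see this in the second case, note that $\eta$ is the union of the $\kappa^+$ sets $\eta\cap j(h)''\lambda$ with $h:\kappa\to\kappa$. Each is bounded in $\eta$, because $\eta$ is regular in $M$. The cofinality is greater than $\kappa$ because ${}^\kappa M\subseteq M$.

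Let $\langle\gamma_i\mid i<\kappa^+\rangle\in V$ be increasing and cofinal in $\eta$. By (c) we may take $\eta^*(n)$ to be $\kappa_n^+$ or $\kappa_n^{+m+1}$ respectively, and the $\gamma_i^*$ to form an increasing sequence in $\prod_n\eta^*(n)$ modulo finite sets. Given $x$ in this product, take $a$ from (d) and $i$ with $a\cap\eta\subseteq\gamma_i$. By (c), $x(n)<\gamma_i^*(n)$ for almost all $n$. $\square$

**Proof of Theorem 2.1.** Take $m=2$. Clauses 1 and 2 follow from (a) and (b). Since $\kappa_n^+=\aleph_{4n+1}$ and $\kappa_n^{+3}=\aleph_{4n+3}$, Lemma 2.3 gives a scale of length $\aleph_{\omega+1}$ in $\prod_k\aleph_{2k+1}$. Theorem 1.1 gives clause 3. $\square$

## 3. Preserving All Cardinals

Lemma 1.2 also yields the cardinal preserving form of the result.

**Theorem 3.1.** *Assume GCH and let $\kappa$ be $(\kappa+2)$-strong. Then in some cardinal preserving extension:*

1. *$\operatorname{cf}\kappa=\omega$ and $2^\kappa=\kappa^{++}$;*
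2. *GCH holds at every other infinite cardinal;*
3. *$d_{<\theta}(\kappa)=\kappa^+$ whenever $\aleph_1\le\theta\le\kappa$.*

**Proof.** Use Theorem 2.2 with $m=2$ and no collapses. Only clause 3 needs proof.

Work first in $V$. Each pair of ordinals below $j(\kappa)$ is contained in one of the $\kappa^+$ sets $\bigcup j(h)''\lambda$ with $h:\kappa\to[\kappa]^2$. In $M$ such a set has size at most $2^{\kappa^+}$, so $\kappa^+$ of its subsets separate its points. Hence there are sets $b_i\in M$ $(i<\kappa^+)$ that separate the points of $j(\kappa)$.

For $\alpha<\kappa^+$ we have $\langle b_i\mid i<\alpha\rangle\in M$. Choose in $M$ a map $\sigma_\alpha:j(\kappa)\to\kappa^+$ such that $\sigma_\alpha(\xi)$ codes $\{i<\alpha\mid\xi\in b_i\}$, and a map $\tau_\alpha:\kappa^+\to\kappa$ that is one-to-one on $\alpha$. In $V[G]$ put

$$\mu_{2n}=\kappa_n,\qquad\mu_{2n+1}=\kappa_n^+,\qquad\pi_{\alpha,2n}=\tau_\alpha^*(n),\qquad\pi_{\alpha,2n+1}=\sigma_\alpha^*(n)\restriction\kappa_{n+1}.$$

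By (c), $\pi_{\alpha,k}$ maps $\mu_{k+1}$ to $\mu_k$ for almost all $k$. Redefine the exceptions so that they do too.

Let $X\in[\kappa]^{<\kappa}$. For almost all $n$, the set $X\cap\kappa_{n+1}$ belongs to $V_{\kappa_{n+1}}$ and has size at most $\kappa_n$. Apply (d) to these sets, obtaining $a_0$. Let $a$ be the union of those members of $a_0$ that are subsets of $j(\kappa)$ of size at most $\kappa$. Then $|a|\le\kappa$, and by (c), $X\cap\kappa_{n+1}\subseteq a^*(n)$ for almost all $n$.

For all large $\alpha$, the map $\sigma_\alpha$ is one-to-one on $a$ and $\tau_\alpha$ is one-to-one on $a\cap\kappa^+$. So (c) gives $(*)$, and Lemma 1.2 applies. $\square$

**Remark.** The proof of Lemma 1.2 is unchanged if ${}^\kappa2$ is replaced by ${}^\kappa\chi$ with $2\le\chi<\kappa$. So Theorems 2.1 and 3.1 hold for these spaces as well.

## 4. The Model With Density $\aleph_{\omega+2}$

**Theorem 4.1.** *Assume GCH and let $\kappa$ be $(\kappa+3)$-strong. Then in some generic extension:*

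1. *$\kappa=\aleph_\omega$ and $2^{\aleph_\omega}=\aleph_{\omega+2}$;*
2. *GCH holds at every other infinite cardinal;*
3. *$d_{<\aleph_1}(\aleph_\omega)=\aleph_{\omega+2}$.*

**Proof.** Take $m=3$ in Theorem 2.2. We first show that in $V[G]$ no $F\subseteq{}^\kappa2$ of size at most $\kappa^+$ is dense.

For $f\in F$ and $n<\omega$, use (b) to choose an $L_n$-name $\dot f_n$ for $f\restriction\kappa_n^{+3}$. Define $x_{f,n}:\kappa_n^{+3}\to V_{\kappa_n+1}$ by
$$x_{f,n}(\xi)=\{l\in L_n\mid l\Vdash\dot f_n(\xi)=1\}.$$
Then $x_{f,n}\in V_{\kappa_{n+1}}$, and $x_{f,n}(\xi)=x_{f,n}(\eta)$ implies $f(\xi)=f(\eta)$.

By (d) there is $a_f\in M$ of size at most $\kappa$ with $x_{f,n}\in a_f^*(n)$ for almost all $n$. By (c) we may discard the members of $a_f$ that are not functions from $\lambda$ to $V_{\kappa+1}$. By the chain condition, all the $a_f$ are contained in one set $Y\in V$ of at most $\kappa^+$ such functions.

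In $V$ we have $|V_{\kappa+1}|^{|Y|}\le\kappa^{++}<\lambda$. So there are $\beta<\gamma$ in $[\kappa,\lambda)$ with $y(\beta)=y(\gamma)$ for all $y\in Y$. By (c), every $f\in F$ satisfies
$$f(t_\beta(n))=f(t_\gamma(n))\quad\text{for almost all }n.$$
Also by (c), there is $n_0$ such that $\kappa_n\le t_\beta(n)<t_\gamma(n)<\kappa_n^{+3}$ for $n\ge n_0$. The countable function $t_\beta(n)\mapsto0$, $t_\gamma(n)\mapsto1$ $(n\ge n_0)$ therefore has no extension in $F$.

Now force over $V[G]$ with $\mathrm{Col}(\kappa^{++},\lambda)$. This forcing has size $\lambda$ and adds no $\kappa^+$-sequences, so (a) and (b) give clauses 1 and 2. A dense set of size $\kappa^+$ in the final model would belong to $V[G]$ and be dense there. This proves clause 3. $\square$

**Remarks.**

(1) The version of Theorem 2.2 without collapses gives, by the same proof, $d_{<\aleph_1}(\kappa)=2^\kappa=\kappa^{++}$ with no new bounded subsets of $\kappa$.

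(2) In Theorem 1.1, "two consecutive integers" cannot be replaced by "three". By Lemma 2.3, the model $V[G]$ above has a scale of length $\aleph_{\omega+1}$ for $B=\{5n+1,\,5n+4\mid n<\omega\}$.

## 5. The Forcing

We prove Theorem 2.2. The forcing is that of [Git-Mag] (see also [Git]), in the style of Merimovich [Mer1], [Mer2], with collapses guided by a generic filter as in Woodin's method. A similar presentation, with the strong Prikry property, appears in [GHS]. We write $q\le p$ when $q$ is stronger.

For infinite cardinals $\rho<\kappa$ let $C(\rho)=\mathrm{Col}(\rho^{+m+1},<\kappa)$. For the version without collapses let $C(\rho)=\{\emptyset\}$. The arguments are the same in both cases.

In $M$ the forcing $j(C)(\kappa)$ is $\lambda^+$-closed. So for each of the $\kappa^+$ functions $h:\kappa\to\mathcal P(V_\kappa)$, those sets $j(h)(\alpha)$, $\alpha<\lambda$, that are dense open have a dense intersection. Since ${}^\kappa M\subseteq M$, some decreasing $\kappa^+$-sequence meets all these intersections. It generates an $M$-generic filter $K\in V$ in which any $\kappa$ members have a common extension.

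**Definition 5.1.** A *support* is a set $S\subseteq[\kappa,\lambda)$ with $\kappa\in S$ and $|S|\le\kappa$. An *$S$-point* is a pair $u=(\nu_u,c_u)$ such that:

- $\nu_u$ is an increasing partial function from $S$ to $\kappa$;
- $\rho_u=\nu_u(\kappa)$ is defined and inaccessible, and $|\nu_u|\le\rho_u$;
- $c_u\in C(\rho_u)$.

To *strengthen* $u$ is to extend $c_u$, possibly trivially. For a support $S'\subseteq S$ put $u\restriction S'=(\nu_u\restriction S',c_u)$. Write $v\prec u$ if $\operatorname{dom}\nu_v\subseteq\operatorname{dom}\nu_u$ and both $\operatorname{ran}\nu_v$ and $c_v$ belong to $V_{\rho_u}$.

There are $\kappa$ many $S$-points, and $u$ has at most $\rho_u$ predecessors. For $c\in j(C)(\kappa)$ put
$$w_{S,c}=\bigl(\{(j(\alpha),\alpha)\mid\alpha\in S\},\ c\bigr).$$
In $M$ this is a $j(S)$-point with $\rho=\kappa$. Its predecessors are exactly the $j(v)$ for $S$-points $v$.

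Call a set $A$ of $S$-points *open* if it is closed under strengthening. Call it *large* if it is open and $w_{S,c}\in j(A)$ for some $c\in K$. We use three properties.

**(L1)** An intersection of fewer than $\kappa$ large sets is large. So is the preimage of a large set under restriction, and so are $\{u\mid s\in V_{\rho_u}\}$ for $s\in V_\kappa$ and $\{u\mid v\prec u\}$ for an $S$-point $v$.

**(L2)** Let $A(s,\vec v)$ be large for $s\in V_\kappa$ and finite sequences $\vec v$ of $S$-points. Then the *diagonal intersection*
$$\{u\mid u\in A(s,\vec v)\text{ whenever }s\in V_{\rho_u}\text{ and all terms of }\vec v\text{ are }\prec u\}$$
is large.

**(L3)** An open set $B$ is either large or disjoint from a large set.

For the intersections in (L1) and (L2), take $c\in K$ extending all the witnesses. The rest of (L1) is immediate. For (L3), let $A$ consist of the points with no strengthening in $B$. The set of $c$ with $w_{S,c}\in j(A)\cup j(B)$ is dense and belongs to $M$, so it meets $K$.

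**Definition 5.2.** A *stem* is a nonempty finite sequence $s=\langle(\rho_i,c_i)\mid i<\ell\rangle$ with $\rho_0=\omega$ and $c_i\in C(\rho_i)$, such that for $0<i<\ell$ the cardinal $\rho_i<\kappa$ is inaccessible and $s\restriction i\in V_{\rho_i}$. A stem *strengthens* $s$ if it has the same $\rho_i$ and extends each $c_i$.

A *condition* is a triple $p=(s,f,A)$, where $s$ is a stem, $f:S\to{}^{<\omega}\kappa$ for a support $S$, and $A$ is a large set of $S$-points with $s\in V_{\rho_u}$ for all $u\in A$. Its *length* $\ell(p)$ is the length of $s$.

For $u\in A$ put
$$p^\frown u=(s^\frown u,\ f^\frown u,\ \{v\in A\mid u\prec v\}).$$
Here $s^\frown u$ appends $(\rho_u,c_u)$ to $s$, and $f^\frown u$ appends $\nu_u(\alpha)$ to $f(\alpha)$ for each $\alpha\in\operatorname{dom}\nu_u$. Iterating defines $p^\frown\vec u$.

Write $q\le^*p$ if $s^q$ strengthens $s^p$, $f^q\supseteq f^p$, and $u\restriction S^p\in A^p$ for all $u\in A^q$. Write $q\le p$ if $q\le^*p^\frown\vec u$ for some finite, possibly empty, $\vec u$.

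The definitions give:

$(\dagger)$ If $q\le^*p$, $u\in A^q$, and $u\restriction S^p$ strengthens $v\in A^p$, then $q^\frown u\le^*p^\frown v$.

Hence $\le$ is transitive. For each $k\ge\ell(p)$, the conditions $p^\frown\vec u$ of length $k$ are predense below $p$.

We also have a closure property. Let $n<\ell(p)$. A $\le^*$-decreasing sequence that starts at $p$, has at most $\rho_n^{+m}$ terms, and keeps $s\restriction n$ fixed has a $\le^*$-lower bound with the same $s\restriction n$: take unions and use (L1). The case $n=0$ shows that $\le^*$ is countably closed.

**Lemma 5.3.** *If $D$ is dense open and $p$ is a condition, then there are $q\le^*p$ and $k<\omega$ such that every $q^\frown\vec u$ with $|\vec u|=k$ lies in $D$.*

**Proof.** We first find $f\supseteq f^p$, with support $S$, such that for all stems $t$ and finite sequences $\vec v$ of $S$-points:

(i) if some $(t,g,B)\in D$ has $g\supseteq f^\frown\vec v$, then $(t,f^\frown\vec v,B')\in D$ for some $B'$.

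Build an increasing continuous chain $\langle f_i\mid i<\kappa\rangle$ from $f_0=f^p$, and let $f$ be its union. At step $i$ treat one pair $(t,\vec v)$, where $\vec v$ consists of $\operatorname{dom}f_i$-points. If some $(t,g,B)\in D$ has $g\supseteq f_i{}^\frown\vec v$, add the new coordinates of $g$ to $f_i$, so that $f_{i+1}{}^\frown\vec v=g$. Otherwise do nothing. Each $\nu_v$ has size $<\kappa$, so bookkeeping ensures that every pair is treated. Since $D$ is open, (i) follows.

For a stem $t$ and $g:S\to{}^{<\omega}\kappa$, call $(t,g)$ *$0$-good* if $(t,g,B)\in D$ for some $B$. Call it *$(k+1)$-good* if the set
$$B_k(t,g)=\{u\mid t\in V_{\rho_u}\text{ and }(t^\frown u,g^\frown u)\text{ is }k\text{-good}\}$$
is large. By induction on $k$, strengthening $t$ preserves $k$-goodness and $B_k(t,g)$ is open. By (L1) and (L3), choose large sets $A(t,g)$ such that:

(ii) for each $k$, $A(t,g)$ is contained in $B_k(t,g)$ if the latter is large, and is disjoint from it otherwise;

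(iii) $(t,g,A(t,g))\in D$ if $(t,g)$ is $0$-good.

Let $A$ be the diagonal intersection of the sets $A(t,f^\frown\vec v)$, intersected with the preimage of $A^p$. Pick $r\in D$ with $r\le^*(s^p,f,A)^\frown\langle u_1,\dots,u_k\rangle$ for some $k$, and let $t=s^r\restriction\ell(p)$. Strengthen the $u_i$ so that $s^r=t^\frown\vec u$. They remain in $A$, and they remain $\prec$-increasing because $s^r$ is a stem.

Put $z_i=(t^\frown\langle u_1,\dots,u_i\rangle,\ f^\frown\langle u_1,\dots,u_i\rangle)$. By (i), $z_k$ is $0$-good. Since $u_{i+1}\in A(z_i)$, downward induction with (ii) shows that $z_i$ is $(k-i)$-good. Thus $(t,f)$ is $k$-good.

Let $q=(t,f,\{u\in A\mid t\in V_{\rho_u}\})$, and consider any $q^\frown\vec v$ with $|\vec v|=k$. Upward induction with (ii) shows that $(t^\frown\vec v,f^\frown\vec v)$ is $0$-good. The large set of $q^\frown\vec v$ is contained in $A(t^\frown\vec v,f^\frown\vec v)$, so $q^\frown\vec v\in D$ by (iii). $\square$

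For a generic $G$, let $\kappa_n$ be the common value of $\rho_n$ in the stems from $G$. By density, $\sup_n\kappa_n=\kappa$, and the first $n$ collapse coordinates give a generic $G_n\subseteq L_n$.

**Lemma 5.4.** *Let $\ell\ge\ell(p)$ and $p\Vdash\dot x\in V_{\kappa_\ell}$. Then there is $q\le^*p$ such that every $q^\frown\vec u$ of length $\ell$ decides $\dot x$. In particular, taking $\ell=\ell(p)$, every statement is decided by some $q\le^*p$.*

**Proof.** Lemma 5.3 gives $q\le^*p$ and $k\ge\ell$ such that all $q^\frown\vec u$ of length $k$ decide $\dot x$. We show that $k$ can be lowered if $k>\ell$.

Let $r=q^\frown\vec v$ have length $k-1$. For $u\in A^r$, the condition $r^\frown u$ gives $\dot x$ a value $y(u)\in V_{\rho_u}$. Take $c\in K$ with $w_{S^q,c}\in j(A^r)$. Then $z=j(y)(w_{S^q,c})$ lies in $V_\kappa$, so $j(z)=z$. The set $\{u\in A^r\mid y(u)=z\}$ is open by $(\dagger)$, and is therefore large. Intersect $A^q$ with the diagonal intersection of these sets over all $\vec v$. Now every $q^\frown\vec v$ of length $k-1$ decides $\dot x$. $\square$

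**Proof of Theorem 2.2.**

*(b)* Let $\ell(p)>n$ and let $\dot y$ name a subset of $\kappa_n^{+m}$. For $l\in L_n$ write $q[l]$ for $q$ with its first $n$ collapse coordinates replaced by $l$. Let $l_0$ be those coordinates of $p$.

Run through the $\kappa_n^{+m}$ pairs $(\xi,l)$ with $\xi<\kappa_n^{+m}$ and $l\le l_0$. At each step, given the current condition $q$, take $q'\le^*q[l]$ deciding $\xi\in\dot y$ and continue with $q'[l_0]$. Use closure at limits and at the end. We obtain $q\le^*p$ such that, for each $\xi$, the set of $l$ for which $q[l]$ decides $\xi\in\dot y$ is dense below $l_0$. If $q\in G$, then $\dot y^G$ can be read from $G_n$. The remaining assertions of (b) follow from the usual properties of finite products of Lévy collapses.

*(c)* Let $t_\alpha(n)$ be the least ordinal $\ge\kappa_n$ occurring in $f^p(\alpha)$ for some $p\in G$. Say that $p$ *captures* $\alpha$ if every $u\in A^p$ has $\alpha\in\operatorname{dom}\nu_u$ and $f^p(\alpha)\in V_{\rho_u}$. Any finitely many ordinals in $[\kappa,\lambda)$ can be captured by passing to a $\le^*$-extension.

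If $p$ captures $\alpha$, then each $p^\frown\vec v^\frown u$ of length $n+1$ forces $t_\alpha(n)=\nu_u(\alpha)$. Thus $t_\alpha$ is well defined, and $t_\kappa(n)=\kappa_n$ for almost all $n$.

Suppose that $M\models\varphi(j(h_1)(\alpha_1),\dots,j(h_r)(\alpha_r))$ and that $p$ captures the $\alpha_i$. Then
$$\{u\in A^p\mid\varphi(h_1(\nu_u(\alpha_1)),\dots,h_r(\nu_u(\alpha_r)))\}$$
is large. Shrinking $A^p$ to this set forces the conclusion of (c) for all $n\ge\ell(p)$.

*(d)* Let $p$ force the hypothesis for $\dot x$. By Lemma 5.4, countable closure and $(\dagger)$, there is $q\le^*p$ such that for all $n\ge\ell(p)$, each $q^\frown\vec u$ of length $n+1$ decides $\dot x(n)$. For $u\in A^q$ let $Z(u)$ be the set of values decided in this way by conditions of the form $q^\frown\vec v^\frown u$. All terms of $\vec v$ are $\prec u$, so $|Z(u)|\le\rho_u$.

Take $c\in K$ with $w=w_{S^q,c}\in j(A^q)$, and write $w=j(e)(\alpha)$ with $e:\kappa\to A^q$. The set
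$$a=j(Z)(w)=j(Z\circ e)(\alpha)$$
has size at most $\kappa$ in $M$. Choose $q'\le^*q$ capturing $\alpha$ such that $u\restriction S^q$ strengthens $e(\nu_u(\alpha))$ for every $u\in A^{q'}$. This last requirement holds on a large set, as $c$ witnesses. By $(\dagger)$,
$$q'^\frown\langle u_1,\dots,u_k\rangle\ \le^*\ q^\frown\langle e(\nu_{u_1}(\alpha)),\dots,e(\nu_{u_k}(\alpha))\rangle.$$
So $q'$ forces $\dot x(n)\in Z(e(t_\alpha(n)))=a^*(n)$ for all $n\ge\ell(p)$.

*(a)* By the $\Delta$-system lemma, among any $\kappa^{++}$ conditions there are two with the same stem and compatible functions $f$. They are compatible by (L1). This gives the chain condition.

By (b), $\kappa$ remains a cardinal and each $\kappa_n^+$ remains regular. The proof of Lemma 2.3 used only (c) and (d), so $\prod_n\kappa_n^+$ has a scale of length $(\kappa^+)^V$. Any fewer than $\kappa$ members of this product are bounded modulo finite sets. Hence $(\kappa^+)^V$ has cofinality at least $\kappa$ in $V[G]$. As $\kappa$ is singular there, $(\kappa^+)^V$ is not collapsed.

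Finally, the $t_\alpha$ are distinct by (c), so $2^\kappa\ge\lambda$. The forcing has size $\lambda$, and counting nice names gives $2^\theta\le\max(\lambda,\theta^+)$ for $\theta\ge\kappa$. $\square$
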